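\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\larc}[1]{\overset{#1}{\frown}}

\begin{document}

\title{A dimension count for nonzero coefficients in\\ restrictions of supercharacters of $U_n(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The supercharacters of the unitriangular group $U_n(q)$ are indexed by labeled set partitions. Lewis and Thiem showed that the restriction of a supercharacter to a subgroup $U_K$ contains the trivial character exactly when a certain bipartite graph has a complete matching. This paper gives a short proof of their theorem from the character formula and Hall's marriage theorem. The multiplicity in question counts pairs of matrices with a triangular product, and Hall's condition follows from the injectivity of one linear map. Row and column operations then recover the matching criteria for tensor products and for arbitrary restriction coefficients.
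\end{abstract}

\section{Introduction}

Classifying the irreducible characters of the groups $U_n(q)$ of unipotent upper-triangular matrices is a wild problem. Andr\'e \cite{An95} and Yan \cite{Ya10} found a coarser family of characters that can be written down explicitly, and Diaconis and Isaacs \cite{DI08} placed these \emph{supercharacters} in a general theory. Their branching rules have been studied from several directions.
\begin{enumerate}
\item[(a)] Restrictions and tensor products can be decomposed by recursive rules that alter one or two arcs of a set partition at a time \cite{Th10,TV09,Ya10}.
\item[(b)] Lewis and Thiem \cite{LT11} determined which coefficients in these decompositions are nonzero, in terms of matchings in bipartite graphs.
\item[(c)] Bragg and Thiem \cite{BT14} computed the restriction coefficients for certain families of nested arcs.
\end{enumerate}
This paper gives a new proof of (b). The results are as follows.
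\begin{description}
\item[Theorem \ref{Main}.] For a set partition $\lambda$ of $L$ and $K\subseteq L$, the character $\Res^{U_L}_{U_K}(\chi^\lambda)$ contains the trivial character if and only if the graph $\Gamma_K(\lambda)$ has a complete matching. This is the main theorem of \cite{LT11}.
\item[Theorem \ref{Multiset} and Corollary \ref{General}.] The same criterion holds for any multiset of arcs, and it therefore decides the vanishing of every tensor product coefficient and every restriction coefficient.
\end{description}

The original proof of Theorem \ref{Main}, which is the only one we know of, encodes the rules in (a) as a poset on multisets of arcs. Its central step \cite[Lemma 3.1]{LT11} reroutes a path in this poset while tracking seven kinds of interacting arcs, and serves to discard the arcs with exactly one endpoint in $K$. Lewis and Thiem suggest that a proof without that lemma should exist. The argument below uses neither the poset nor the rules in (a). The troublesome arcs are either not counted at all, or are counted on both sides of a dimension inequality and cancel.

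Several ingredients come from earlier work. Proposition \ref{Count} is a coordinate form of the expression of a supercharacter as a sum over a two-sided orbit \cite{DI08,Ya10}, which Yan already used to write tensor product coefficients as counts of solutions; we include a proof. The easy direction of Theorem \ref{Main} is a matrix version of the cancellation in \cite{LT11}, and the displacement of endpoints in Section \ref{SectionGeneral} follows the straightening rules of that paper. The new step is Lemma \ref{Dimension}, together with its use in Hall's theorem. All numbering in \cite{LT11}, and all comparisons with it, refer to the arXiv version.

\section{Preliminaries}

This section fixes notation and states the two standard results that we use, namely Hall's theorem and the supercharacter formula.

\subsection{Set partitions and matchings}

Let $q$ be a prime power and $L$ a finite set of positive integers; only the order on $L$ will matter. An \emph{arc} on $L$ is a symbol $\alpha=i\larc{a}l$ with $i<l$ in $L$ and $a\in\FF_q^\times$. We write $i_\alpha$, $l_\alpha$ and $a_\alpha$ for its left endpoint, right endpoint and label. An arc $\alpha$ \emph{contains} an arc $\beta$ if $i_\alpha\leq i_\beta<l_\beta\leq l_\alpha$.

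Let $\cM_L(q)$ be the set of finite multisets of arcs on $L$, in which we treat repeated arcs as distinct members. A \emph{$q$-set partition} of $L$ is a multiset in $\cM_L(q)$ whose left endpoints are distinct and whose right endpoints are distinct. These form the set $\cS_L(q)$.

In a finite bipartite graph with parts $V_\bullet$ and $V_\circ$, a \emph{complete matching from $V_\bullet$ to $V_\circ$} is an injection $V_\bullet\to V_\circ$ that sends each vertex to one of its neighbors. Hall's theorem \cite{Ha35} says that one exists if and only if every subset $S\subseteq V_\bullet$ has at least $|S|$ neighbors.

\subsection{Supercharacters of $U_L$}

Let $U_L$ be the group of unipotent upper-triangular matrices over $\FF_q$ with rows and columns indexed by $L$. For $K\subseteq L$, we identify $U_K$ with the subgroup of matrices whose off-diagonal entries vanish outside $K\times K$. Write $E_{jk}$ for the matrix units, $\One$ for the trivial character, and $\langle\cdot,\cdot\rangle$ for the usual inner product of characters. Fix a nontrivial homomorphism $\vartheta:\FF_q^+\to\CC^\times$.

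We recall the supercharacter theory of $U_L$ (see \cite{Ya10} or \cite[Section 2]{Th10}). The \emph{superclass} of $1+z\in U_L$ is $\{1+gzh\mid g,h\in U_L\}$. Each superclass contains an element $1+z_\mu$, where $\mu\in\cS_L(q)$ and $z_\mu=\sum_{j\larc{b}k\in\mu}bE_{jk}$. An arc $\alpha=i\larc{a}l$ has a character $\chi^\alpha$ of degree $q^{|\{j\in L\mid i<j<l\}|}$, which is constant on superclasses and satisfies
\begin{equation}\label{Formula}
\frac{\chi^\alpha(1+z_\mu)}{\chi^\alpha(1)}=\prod_{j\larc{b}k\in\mu}
\begin{cases}
\vartheta(ab), & \text{if $i=j<k=l$,}\\
0, & \text{if $i=j<k<l$ or $i<j<k=l$,}\\
q^{-1}, & \text{if $i<j<k<l$,}\\
1, & \text{if $j<i$ or $k>l$.}
\end{cases}
\end{equation}
For $\lambda\in\cM_L(q)$, let $\chi^\lambda=\prod_{\alpha\in\lambda}\chi^\alpha$. The \emph{supercharacters} of $U_L$ are the $\chi^\lambda$ with $\lambda\in\cS_L(q)$.

\section{Coefficient of the trivial character}

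In this section we state the main theorem, translate the coefficient of $\One$ into a count of matrices, and decide when that count is nonzero.

\subsection{Main result}

For $\lambda\in\cS_L(q)$ and $K\subseteq L$, the bipartite graph $\Gamma_K(\lambda)$ has parts
$$V_\bullet=\{\beta\in\lambda\mid i_\beta,l_\beta\in K\}\qquad\text{and}\qquad V_\circ=\{\alpha\in\lambda\mid i_\alpha,l_\alpha\notin K\},$$
with $\beta\in V_\bullet$ adjacent to $\alpha\in V_\circ$ when $i_\alpha<i_\beta<l_\beta<l_\alpha$. Two such arcs cannot share an endpoint, so adjacency just means that $\alpha$ contains $\beta$.

\begin{theorem}[{\cite[Theorem 3.1]{LT11}}]\label{Main}
Let $K\subseteq L$ and $\lambda\in\cS_L(q)$. Then
$$\langle\Res^{U_L}_{U_K}(\chi^\lambda),\One\rangle\neq0$$
if and only if $\Gamma_K(\lambda)$ has a complete matching from $V_\bullet$ to $V_\circ$.
\end{theorem}

\subsection{Pairs of matrices}

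Let $\lambda\in\cM_L(q)$ and $K\subseteq L$. A \emph{$\lambda$-pair} consists of a $K\times\lambda$ matrix $X$ and a $\lambda\times K$ matrix $Y$ over $\FF_q$ such that
\begin{equation}\label{Pair}
X_{j\alpha}=\begin{cases}0,&\text{if $j<i_\alpha$,}\\ 1,&\text{if $j=i_\alpha$,}\end{cases}
\qquad\qquad
Y_{\alpha k}=\begin{cases}0,&\text{if $k>l_\alpha$,}\\ a_\alpha,&\text{if $k=l_\alpha$,}\end{cases}
\end{equation}
for all $j,k\in K$ and $\alpha\in\lambda$. The other entries are arbitrary, and we call them \emph{free}. The pair is \emph{triangular} if $(XY)_{jk}=0$ for all $j<k$ in $K$.

\begin{proposition}\label{Count}
For $\lambda\in\cM_L(q)$ and $K\subseteq L$,
$$\langle\Res^{U_L}_{U_K}(\chi^\lambda),\One\rangle=\chi^\lambda(1)\,\frac{|\{\text{triangular $\lambda$-pairs}\}|}{|\{\text{$\lambda$-pairs}\}|}.$$
\end{proposition}

\begin{proof}
Let $\alpha=i\larc{a}l$. Choose $g,h\in U_L$ uniformly and independently, and set $x_j=g_{ij}$ and $y_k=ah_{kl}$. Then $x_j=0$ for $j<i$, $x_i=1$, $y_k=0$ for $k>l$, and $y_l=a$, while the other coordinates are uniform and independent. We claim that for $1+z\in U_L$,
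\begin{equation}\label{OneArc}
\chi^\alpha(1+z)=\chi^\alpha(1)\,\EE\,\vartheta\Big(\sum_{j<k}z_{jk}x_jy_k\Big),
\end{equation}
where $\EE$ denotes expectation. The sum equals $a(gzh)_{il}$, so the right side is constant on superclasses and we may take $z=z_\mu$. The terms $bx_jy_k$, for $j\larc{b}k\in\mu$, then involve disjoint sets of coordinates. Hence the expectation is the product of the numbers $\EE\,\vartheta(bx_jy_k)$. In the four cases of \eqref{Formula} these numbers are $\vartheta(ab)$, $0$, $\Pr(x_j=0)=q^{-1}$ and $1$, which proves the claim.

Multiply \eqref{OneArc} over $\alpha\in\lambda$, with independent choices for different arcs. If $1+z\in U_K$, then only the coordinates in $K$ matter, and these form the columns of $X$ and the rows of $Y$ in a uniformly random $\lambda$-pair. Thus
\begin{equation}\label{AllArcs}
\chi^\lambda(1+z)=\chi^\lambda(1)\,\EE\,\vartheta\Big(\sum_{j<k\text{ in }K}z_{jk}(XY)_{jk}\Big)\qquad\text{for $1+z\in U_K$.}
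\end{equation}
For a fixed pair, the average over $z$ of the value of $\vartheta$ on the right is $1$ if the pair is triangular and $0$ otherwise.
\end{proof}

\begin{example}
Let $L=\{1,\ldots,6\}$, $K=\{2,3,4,5\}$ and $\lambda=\{1\larc{a}6,\,2\larc{b}3,\,4\larc{c}5\}$. The two short arcs have the same single neighbor in $\Gamma_K(\lambda)$, so there is no complete matching. If $x$ and $y$ are the column of $X$ and the row of $Y$ indexed by the long arc, then
$$(XY)_{23}=x_2y_3+b,\qquad (XY)_{45}=x_4y_5+c,\qquad (XY)_{25}=x_2y_5.$$
These cannot all vanish, so the coefficient of $\One$ is zero.
\end{example}

\subsection{Proof of Theorem \ref{Main}}

The following lemma supplies the inequalities needed for Hall's theorem.

\begin{lemma}\label{Dimension}
Suppose that $\lambda\in\cS_L(q)$ has a triangular $\lambda$-pair $(X,Y)$. Let $F\subseteq\lambda$ be such that every arc of $\lambda$ containing an arc of $F$ lies in $F$, and let
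$$A=\{\alpha\in F\mid l_\alpha\in K\},\qquad B=\{\alpha\in F\mid i_\alpha\notin K\}.$$
Then $|A|\leq|B|$.
\end{lemma}

\begin{proof}
The vectors $w\in\FF_q^K$ supported on the right endpoints of the arcs in $A$ form a space of dimension $|A|$. We show that if such a $w$ is nonzero, then $v=Yw$ has a nonzero coordinate indexed by $B$. The linear map $w\mapsto(Yw)|_B$ is then injective, and the lemma follows.

Let $k$ be least with $w_k\neq0$, and let $\beta\in A$ be the arc ending at $k$. By \eqref{Pair}, $v_\beta=a_\beta w_k\neq0$, and $v_\gamma=0$ whenever $l_\gamma<k$. Among the arcs $\alpha\in\lambda$ with $v_\alpha\neq0$, take the one with the least left endpoint $j$. Then
$$j\leq i_\beta<k\leq l_\alpha,$$
so $\alpha$ contains $\beta$, and $\alpha\in F$.

Suppose that $j\in K$. We have $X_{j\gamma}=0$ if $i_\gamma>j$, and $v_\gamma=0$ if $i_\gamma<j$. Since $\alpha$ is the only arc starting at $j$,
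$$0\neq v_\alpha=(Xv)_j=\sum_{m\geq k}(XY)_{jm}w_m.$$
But the last sum is zero, because $j<k$ and the pair is triangular. Therefore $j\notin K$, and $\alpha\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Proposition \ref{Count}, the coefficient is nonzero if and only if a triangular $\lambda$-pair exists.

Suppose that one exists. Given $S\subseteq V_\bullet$, apply Lemma \ref{Dimension} to the set $F$ of arcs of $\lambda$ that contain an arc of $S$. Removing $A\cap B$ from both $A$ and $B$ gives
$$|S|\leq|F\cap V_\bullet|=|A\setminus B|\leq|B\setminus A|=|F\cap V_\circ|.$$
Since $F\cap V_\circ$ is the set of neighbors of $S$, Hall's theorem gives a complete matching.

Conversely, suppose that a complete matching is given. Begin with the $\lambda$-pair whose free entries are all zero, for which $XY=\sum_{j\larc{b}k\in V_\bullet}bE_{jk}$. For each $j\larc{b}k\in V_\bullet$, with partner $\alpha\in V_\circ$, change the free entries $X_{j\alpha}$ and $Y_{\alpha k}$ to $1$ and $-b$. Column $\alpha$ of $X$ and row $\alpha$ of $Y$ were zero, since no partner is used twice, so this subtracts $bE_{jk}$ from $XY$. The resulting pair has $XY=0$ and is therefore triangular.
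\end{proof}

\section{Tensor products and general restriction coefficients}\label{SectionGeneral}

The proof of the main theorem is now complete. This section derives from it the other two matching criteria of \cite{LT11}, by way of a single statement about multisets.

\subsection{The graph of a multiset}

Let $\lambda\in\cM_L(q)$ and $K\subseteq L$, and let $\wt_{jk}$ be the sum of the labels of the arcs of $\lambda$ from $j$ to $k$. We \emph{mark} some ends of arcs as follows.
\begin{enumerate}
\item[(ML)] For each $j\in K$ at which an arc starts, mark the left end of one longest arc starting at $j$.
\item[(MR)] For each $k\in K$ at which an arc ends, mark the right end of one longest arc ending at $k$.
\item[(MB)] If the arcs chosen for $j$ in (ML) and for $k$ in (MR) both run from $j$ to $k$, choose them to be the same arc if $\wt_{jk}\neq0$, and different arcs if $\wt_{jk}=0$.
\end{enumerate}
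The last choice is possible because a single arc has a nonzero label. Let $V_\bullet$ consist of the arcs with both ends marked, and $V_\circ$ of those with neither end marked. The graph $\Gamma_K(\lambda)$ joins $\beta\in V_\bullet$ to $\alpha\in V_\circ$ when $i_\alpha<i_\beta<l_\beta<l_\alpha$.

Different choices only permute arcs with the same endpoints, so they give isomorphic graphs. This is the graph of \cite[Section 4.1]{LT11}, where the marked ends are those in $K$ that are drawn on top of their stacks. For $\lambda\in\cS_L(q)$ it agrees with our earlier definition.

\begin{theorem}\label{Multiset}
The conclusion of Theorem \ref{Main} holds for every $\lambda\in\cM_L(q)$.
\end{theorem}

\subsection{Row and column operations}

Given scalars $s_\alpha,t_\alpha\in\FF_q$ for $\alpha\in\lambda$, define a \emph{pair of type $(s,t)$} by replacing $1$ and $a_\alpha$ in \eqref{Pair} with $s_\alpha$ and $t_\alpha$. The value $s_\alpha$ matters only if $i_\alpha\in K$, and $t_\alpha$ only if $l_\alpha\in K$.

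For distinct $\alpha,\beta\in\lambda$ with $i_\beta\leq i_\alpha$ and $l_\beta\leq l_\alpha$, and for $c\in\FF_q$, let $T(\alpha,\beta,c)$ be the following operation. Subtract $c$ times column $\alpha$ of $X$ from column $\beta$, and add $c$ times row $\beta$ of $Y$ to row $\alpha$. This preserves $XY$ and the zeros required by \eqref{Pair}. Its only effects on the type are
$$s_\beta\mapsto s_\beta-cs_\alpha\quad\text{if $i_\alpha=i_\beta$,}\qquad\qquad t_\alpha\mapsto t_\alpha+ct_\beta\quad\text{if $l_\alpha=l_\beta$.}$$
Since $T(\alpha,\beta,-c)$ is its inverse, the old type has a triangular pair if and only if the new type does.

\begin{proof}[Proof of Theorem \ref{Multiset}]
Start with the type $s_\alpha=1$, $t_\alpha=a_\alpha$ of the $\lambda$-pairs. For each $\alpha$ with a marked left end and each $\beta\neq\alpha$ with $i_\beta=i_\alpha$, apply $T(\alpha,\beta,1)$. Now $s$ is $1$ at the marked left ends and $0$ at the unmarked left ends in $K$. Also, $t_\alpha=\wt_{i_\alpha l_\alpha}$ if the left end of $\alpha$ is marked, and $t_\alpha=a_\alpha$ otherwise. By (MB), $t$ is nonzero at every marked right end.

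Next, for each $\beta$ with a marked right end and each $\alpha\neq\beta$ with $l_\alpha=l_\beta$, apply $T(\alpha,\beta,-t_\alpha/t_\beta)$. This makes $t$ zero at the unmarked right ends in $K$, and leaves it unchanged at the marked ones. It also leaves $s$ unchanged at all left ends in $K$. Indeed, if $i_\alpha=i_\beta\in K$ and $s_\alpha\neq0$, then the left end of $\alpha$ is marked, so (MB) gives $t_\alpha=\wt_{i_\alpha l_\alpha}=0$ and the operation is trivial.

Finally, move each unmarked end toward the middle of its arc by a positive distance less than $1/2$, using a different distance for each end. Label $\alpha$ by $t_\alpha$ if its right end is marked, and by $1$ otherwise. The result is a $q$-set partition $\tilde\lambda$ of a finite ordered set containing $K$, and the ends that lie in $K$ are exactly the marked ones. By \eqref{Pair}, the $\tilde\lambda$-pairs are precisely the pairs of the final type, and by construction $\Gamma_K(\tilde\lambda)=\Gamma_K(\lambda)$. The theorem follows from Proposition \ref{Count} for $\lambda$ and $\tilde\lambda$, and Theorem \ref{Main} for $\tilde\lambda$.
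\end{proof}

\subsection{Consequences for arbitrary coefficients}

Let $\bar\mu$ be obtained from $\mu$ by negating all labels, so that $\chi^{\bar\mu}$ is the complex conjugate of $\chi^\mu$ by \eqref{Formula}. The unions below are unions of multisets.

\begin{corollary}[{\cite[Theorems 4.1 and 4.3]{LT11}}]\label{General}
Let $K\subseteq L$.
\begin{enumerate}
\item[(a)] For $\lambda,\mu,\nu\in\cS_K(q)$, we have $\langle\chi^\lambda\otimes\chi^\mu,\chi^\nu\rangle\neq0$ if and only if $\Gamma_K(\lambda\cup\mu\cup\bar\nu)$ has a complete matching from $V_\bullet$ to $V_\circ$.
\item[(b)] For $\lambda\in\cS_L(q)$ and $\mu\in\cS_K(q)$, we have $\langle\Res^{U_L}_{U_K}(\chi^\lambda),\chi^\mu\rangle\neq0$ if and only if $\Gamma_K(\lambda\cup\bar\mu)$ has a complete matching from $V_\bullet$ to $V_\circ$.
\end{enumerate}
\end{corollary}

\begin{proof}
The coefficient in (a) equals $\langle\chi^{\lambda\cup\mu\cup\bar\nu},\One\rangle$, so Theorem \ref{Multiset} applies with $L=K$.

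For (b), the expectation in \eqref{AllArcs} does not depend on $L$. Hence the character $\chi^{\bar\mu}$ of $U_L$ restricts to a positive multiple of the character $\chi^{\bar\mu}$ of $U_K$. The coefficient is therefore a positive multiple of $\langle\Res^{U_L}_{U_K}(\chi^{\lambda\cup\bar\mu}),\One\rangle$, and Theorem \ref{Multiset} applies again.
\end{proof}

\begin{thebibliography}{9}

\bibitem{An95} C. A. M. Andr\'e, Basic characters of the unitriangular group, \emph{J. Algebra} \textbf{175} (1995), 287--319.

\bibitem{BT14} D. Bragg and N. Thiem, Restrictions of rainbow supercharacters, arXiv:1405.2299.

\bibitem{DI08} P. Diaconis and I. M. Isaacs, Supercharacters and superclasses for algebra groups, \emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 2359--2392.

\bibitem{Ha35} P. Hall, On representatives of subsets, \emph{J. London Math. Soc.} \textbf{10} (1935), 26--30.

\bibitem{LT11} S. Lewis and N. Thiem, Nonzero coefficients in restrictions and tensor products of supercharacters of $U_n(q)$, \emph{Adv. Math.} \textbf{227} (2011), 40--72; arXiv:0912.1880.

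\bibitem{Th10} N. Thiem, Branching rules in the ring of superclass functions of unipotent upper-triangular matrices, \emph{J. Algebraic Combin.} \textbf{31} (2010), 267--298.

\bibitem{TV09} N. Thiem and V. Venkateswaran, Restricting supercharacters of the finite group of unipotent uppertriangular matrices, \emph{Electron. J. Combin.} \textbf{16} (2009), R23.

\bibitem{Ya10} N. Yan, Representations of finite unipotent linear groups by the method of clusters, arXiv:1004.2674.

\end{thebibliography}

\end{document}
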